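\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\title{The radii of curvature of a typical body of constant width}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Sn}{\mathbb{S}^{n-1}}
\newcommand{\Hc}{\mathcal{H}}
\newcommand{\W}{\mathcal{W}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\C}{\mathcal{C}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}

\begin{document}
\maketitle

\begin{abstract}
B\'ar\'any and Schneider showed that for a typical convex body of constant width $1$ in $\R^n$, in the sense of Baire category, at almost every normal vector either all principal radii of curvature are $1$ or at least one is $0$. We prove that every principal radius is $0$ or $1$, at every normal vector where the radii exist. For each $k\in\{0,\dots,n-1\}$, the normal vectors with exactly $k$ radii equal to $1$ have positive measure in every nonempty open set, and the corresponding boundary points form a set of Hausdorff dimension $k$. Sectional curvatures behave differently: wherever they exist in all directions, they are all equal to $1$ or all infinite. The results extend to normed spaces with unit ball of class $C^2_+$.

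\vspace{2mm}
\noindent 2020 {\it Mathematics subject classification}: Primary 52A20, Secondary 52A21, 53A07, 54E52
\end{abstract}

\section{Introduction}

The curvatures of a convex body which is typical in the sense of Baire category take only extreme values. Zamfirescu \cite{Zam80} proved that at each boundary point of such a body, and in each tangent direction, the lower sectional curvature is $0$ or the upper one is $\infty$. At almost all boundary points, all curvatures vanish. Adiprasito \cite{Adi12} found points at which all curvatures are infinite, and Schneider \cite{Sch15} showed that their spherical image has full Hausdorff measure $\Hc^{n-1}$ in the unit sphere $\Sn$.

For bodies of constant width $1$, the radii of curvature lie in $[0,1]$. In the plane, typically only the values $0$ and $1$ occur (Zamfirescu \cite{Zam94}). For a typical body of constant width $1$ in $\R^n$, B\'ar\'any and Schneider \cite[Theorems 1.1, 1.2]{BS15} proved that at almost every normal vector either all radii are $1$ or at least one is $0$. They also showed that all radii are $1$ at almost every boundary point, and that all are $0$ on an uncountable dense set. Their first result leaves up to $n-2$ principal radii undetermined, and it does not say whether $0$ and $1$ occur together. In $\R^3$ one now knows that Meissner polyhedra are dense (Hynd \cite{Hyn23}), but these have intermediate radii on open sets of normal vectors.

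Our first theorem determines the possible values of all principal radii, without an exceptional null set. The curvature notions are explained in Section \ref{sec3}. A normal vector is called ordinary if the support function is twice differentiable there, which is the case almost everywhere.

\begin{Theorem}\label{T1}
For a typical convex body $K$ of constant width $1$ in $\R^n$, the following holds for every $u\in\Sn$. If the tangential radii of curvature of $K$ at $u$ exist in all directions, then $u$ is ordinary, and each principal radius of curvature at $u$ is $0$ or $1$.
\end{Theorem}

Let $E_k$ be the set of ordinary normal vectors at which $k$ principal radii are $1$ and the others are $0$, and let $x_K(u)$ be the boundary point with outer normal vector $u$. By analogy with \cite{Sch15}, one might expect $E_0\cup E_{n-1}$ to have full measure. For $n\ge3$ this is false. In fact, everything permitted by Theorem \ref{T1} occurs.

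\begin{Theorem}\label{T2}
For a typical convex body $K$ of constant width $1$ in $\R^n$, each $k\in\{0,\dots,n-1\}$ and each nonempty open set $\omega\subset\Sn$,
\begin{equation}\label{meas}
\Hc^{n-1}(E_k\cap\omega)=\binom{n-1}{k}S(K[k],-K[n-1-k],\omega)>0,
\end{equation}
where $S$ is the mixed area measure. Moreover, $x_K(E_k\cap\omega)$ has Hausdorff dimension $k$.
\end{Theorem}

Tangential radii are defined by projections. We turn to the lower and upper radii $\varrho_i,\varrho_s$ of normal sections. For an ordinary normal vector $u$, let $L(u)$ be the image of the differential of $x_K$ at $u$. For $u\in E_k$, this is the span of the $k$ principal directions with radius $1$.

\begin{Theorem}\label{T3}
A typical convex body $K$ of constant width $1$ in $\R^n$ is smooth and has the following properties.

\noindent{\rm (a)} For every boundary point $x$ and every tangent direction $t$ at $x$, we have $\varrho_i(x,t)=0$ or $\varrho_s(x,t)=1$.

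\noindent{\rm (b)} At every boundary point where the sectional radii of curvature exist in all directions, they are all equal to $0$ or all equal to $1$.

\noindent{\rm (c)} For almost all $u\in\Sn$, we have $\varrho_s(x_K(u),t)=1$ for all directions $t\in L(u)$, and the sectional radii at $x_K(u)$ exist in all directions if and only if $u\in E_0\cup E_{n-1}$.
\end{Theorem}

Part (a) strengthens \cite[Theorem 6.2]{BS15}, according to which some lower sectional radius is $0$ unless all upper tangential radii are $1$. Parts (b) and (c) show that the two kinds of radii differ on a large set. Indeed, by (\ref{meas}) the measure of each of $E_0$ and $E_{n-1}$ is the surface area of $K$, which is at most that of a ball of the same mean width. Hence the vectors $u$ for which some sectional curvature at $x_K(u)$ fails to exist make up at least the fraction $1-2^{2-n}$ of the sphere.

The Euclidean ball plays no special role in the proofs.

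\begin{Theorem}\label{T4}
Let $B=-B$ be a convex body of class $C^2_+$. Theorems \ref{T1}--\ref{T3} hold for a typical convex body $K$ with $K+(-K)=B$, if radii of curvature are taken relative to $B$ and $\Hc^{n-1}$ in $(\ref{meas})$ is replaced by the surface area measure of $B$.
\end{Theorem}

The proof of Theorem \ref{T3}(b) also adds to the results on unrestricted convex bodies quoted above.

\begin{Theorem}\label{T5}
At every boundary point of a typical convex body in $\R^n$ where the sectional curvatures exist in all directions, they are all zero or all infinite.
\end{Theorem}

From \cite{BS15} we take the use of tangential radii and the idea of approximating on only part of the boundary at a time. Polyhedral approximation as a source of curvature dichotomies goes back to \cite{Zam80}. That second derivatives should typically be extreme almost everywhere is familiar from the Baire category method for differential inclusions \cite{DM99}. For statements about every point we need two new approximation results.

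Sections \ref{sec2} and \ref{sec3} fix the notation and express both kinds of radii by a pair of conjugate convex functions. The first approximation result, stated in Section \ref{sec4} and proved in Section \ref{sec5}, transfers local properties of convex functions to bodies of constant width. The second, in Section \ref{sec6}, provides convex functions which nowhere have small curvature in one direction and large curvature in another. Section \ref{sec7} contains the proofs of Theorems \ref{T1}--\ref{T4}, and the Appendix that of Theorem \ref{T5}.

\section{Preliminaries}\label{sec2}

Throughout, $n\ge2$ and $d:=n-1$. We write $\la\cdot,\cdot\ra$ and $\|\cdot\|$ for the scalar product and norm, $o$ for the origin, and $e_1,\dots,e_d$ for the standard basis of $\R^d$. Symmetric matrices are ordered as quadratic forms. The support function of a convex body $K$ is $h_K$. For convex bodies we refer to \cite{Sch14}. In particular, surface area measures satisfy
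\begin{equation}\label{mixed}
S_{n-1}(sK+M,\cdot)=\sum_{k=0}^d\binom dk s^k S(K[k],M[d-k],\cdot),\qquad s\ge0,
\end{equation}
and the mixed area measure is nonnegative, weakly continuous and Minkowski linear in each argument \cite[Section 5.1]{Sch14}.

We fix a body $B$ as in Theorem \ref{T4} and let $\W$ be the set of convex bodies $K$ with $K+(-K)=B$. If $B$ is the unit ball, these are the bodies of constant width $1$. With the Hausdorff metric, $\W$ is complete. A \emph{typical} body has a property if the bodies without it form a countable union of nowhere dense sets.

Each $K\in\W$ is a summand of $B$ and hence strictly convex. Since $h_K$ and $h_B-h_K=h_{-K}$ are convex, the map $x_K=\nabla h_K$ is Lipschitz on $\Sn$. The bodies
$$K_\sigma:=(1-2\sigma)K+\sigma B,\qquad 0<\sigma<1/2,$$
belong to $\W$, are smooth (of class $C^1$), and tend to $K$ as $\sigma\to0$. The bodies having two unit normal vectors at distance at least $1/m$ at some boundary point form a closed set, which contains no $K_\sigma$. Thus a typical $K\in\W$ is smooth.

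We use the following facts on convex functions \cite[Theorems 10.8, 23.5, 25.7]{Roc70}. If $F$ is a closed proper convex function with conjugate $f$, then the relations $p\in\partial F(y)$, $y\in\partial f(p)$ and $F(y)+f(p)=\la p,y\ra$ are equivalent. Pointwise convergence of finite convex functions to a finite limit is locally uniform. If the functions and the limit are differentiable, the gradients also converge locally uniformly. Note also that $\partial F(y)$ depends only on the values of $F$ near $y$. For $p\in\partial F(y)$, we call
$$x\mapsto F(y+x)-F(y)-\la p,x\ra$$
the \emph{excess} of $F$ at $(y,p)$.

\section{Tangential and sectional radii of curvature}\label{sec3}

We recall the definitions from \cite[Section 3]{BS15}. Let $K\in\W$, $u\in\Sn$, $x=x_K(u)$, and let $t\perp u$ be a unit vector. The \emph{tangential radius of curvature} in direction $t$ is
$$\bar\varrho(u,t)=\lim_{\beta\downarrow0}\frac{h_K(u_\beta)-\la x,u_\beta\ra}{1-\cos\beta},\qquad u_\beta=u\cos\beta+t\sin\beta,$$
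if the limit exists. The vector $u$ is \emph{ordinary} if $\bar\varrho(u,\cdot)$ exists and is the restriction of a quadratic form on $u^\perp$. The eigenvalues of this form are the \emph{principal radii}. If $K$ is smooth and $\tau>0$ is small, let $\nu(\tau)$ be the least $\nu\ge0$ with $x+\tau t-\nu u\in K$. The lower and upper \emph{sectional radii} $\varrho_i(x,t)$ and $\varrho_s(x,t)$ are the lower and upper limits of $\tau^2/(2\nu(\tau))$ as $\tau\downarrow0$. If they agree, the sectional radius exists, and its reciprocal is the sectional curvature.

Radii \emph{relative to} $B$ are obtained by dividing by the corresponding radii of $B$ at the same $u$ and $t$. The relative principal radii are the eigenvalues of the quadratic form of $K$ with respect to that of $B$.

Write $\R^n=\R^d\times\R$ and $u(p):=(p,-1)/\|(p,-1)\|$ for $p\in\R^d$. Finitely many such charts, for different orthonormal coordinates, cover $\Sn$, so it will suffice to work in one. Put
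$$f_K(p):=h_K(p,-1),\qquad F_K(y):=\inf\{z:(y,z)\in K\},\qquad y_K:=\nabla f_K.$$
The functions $f_K$ and $F_K$ are conjugate, and $x_K(u(p))=(y,F_K(y))$ for $y=y_K(p)$. If $K$ is smooth, $y_K$ is a homeomorphism of $\R^d$ onto the interior of the domain of $F_K$.

The Hessian $H(p)$ of $f_B$ is continuous and positive definite. By homogeneity of $h_B$, its norm is bounded by a constant $\Lambda$. Since $f_K$ and $f_B-f_K$ are convex, $y_K$ is $\Lambda$-Lipschitz. We denote its derivative, which exists almost everywhere, by $R_K(p)$.

For $y=y_K(p)$, let $\Phi_K(p,\cdot)$ be the excess of $f_K$ at $(p,y)$, and let $\Psi_K(p,\cdot)$ be the excess of $F_K$ at $(y,p)$. These two functions are conjugate. From $\Phi_K\le\Phi_B$ we get
\begin{equation}\label{lower}
\Psi_K(p,v)\ge\Psi_B(p,v)=q_p(v)+o(\|v\|^2),\qquad q_p(v):=\tfrac12\la H(p)^{-1}v,v\ra.
\end{equation}
For $v\ne o$ we put
$$\Theta_K(p,v):=q_p(v)/\Psi_K(p,v).$$

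\begin{Lemma}\label{L1}
Let $K\in\W$ and $u=u(p)$. In {\rm (b)} and {\rm (c)}, let $K$ be smooth.

\noindent{\rm (a)} The tangential radii at $u$ exist in all directions if and only if $r^{-2}\Phi_K(p,rw)$ converges for all $w$ as $r\downarrow0$. The vector $u$ is ordinary if and only if the limit is a quadratic form, and this holds if and only if $R_K(p)$ exists. In that case $R_K(p)$ is symmetric, the limit is $\frac12\la R_K(p)w,w\ra$, and the relative principal radii are the eigenvalues of $H(p)^{-1}R_K(p)$.

\noindent{\rm (b)} The relative lower and upper sectional radii at $x_K(u)$ in the direction of $(v,\la p,v\ra)$ are the lower and upper limits of $\Theta_K(p,\tau v)$ as $\tau\downarrow0$. They lie in $[0,1]$.

\noindent{\rm (c)} All relative sectional radii at $x_K(u)$ are $1$ if and only if all relative tangential radii at $u$ are $1$. If all tangential radii vanish, so do all sectional radii.
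\end{Lemma}

\begin{proof}
Put $\lambda=\|(p,-1)\|$, $x=x_K(u)$ and $y=y_K(p)$.

(a) The number $\Phi_K(p,rw)$ is the value of the positively homogeneous function $h_K-\la x,\cdot\ra$ at $(p+rw,-1)$. Let $Tw$ be the orthogonal projection of $(w,0)$ to $u^\perp$; the map $T$ is a linear bijection. For $w\ne o$ we have $(p+rw,-1)=(\lambda+O(r))u_\beta$, with $t=Tw/\|Tw\|$ and $\beta/r\to\|Tw\|/\lambda$. Hence
$$\lim_{r\downarrow0}r^{-2}\Phi_K(p,rw)=\frac{\|Tw\|^2}{2\lambda}\,\bar\varrho(u,t)$$
if either side exists, and the same holds for $B$. If the limit is a quadratic form, convergence of the gradients shows that $R_K(p)$ exists and is its Hessian. The converse follows by integration.

(b) Define $\nu=\nu(\tau)$ as above, with $t=(v,\la p,v\ra)$. Then
$$F_K(y+\tau v-\nu p/\lambda)=F_K(y)+\tau\la p,v\ra+\nu/\lambda.$$
Since $F_K$ is $C^1$ near $y$, the left side is $F_K(y+\tau v)-\nu(\|p\|^2/\lambda+o(1))$. Thus $\Psi_K(p,\tau v)=(\lambda+o(1))\nu(\tau)$. Apply this also to $B$ and use (\ref{lower}).

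(c) By \cite[Lemma 3.1]{BS15}, the radii of one kind exist and are positive and finite if and only if those of the other kind do, and then both kinds define the same curvature indicatrix. Comparison with the indicatrix of $B$ gives the first assertion. The second holds because a normal section is contained in the projection to its plane.
\end{proof}

Differentiating $x_K(u(p))=(y_K(p),\la p,y_K(p)\ra-f_K(p))$ shows that $L(u(p))$ consists of the vectors $(v,\la p,v\ra)$ with $v$ in the image of $R_K(p)$. In Sections \ref{sec4}--\ref{sec7}, all radii are relative to $B$.

\section{An approximation result for bodies of constant width}\label{sec4}

We call a class $\C$ of convex functions $\R^d\to\R$ \emph{dense} if every convex function $\R^d\to\R$ is a locally uniform limit of members of $\C$. Examples are the $C^\infty$ convex functions and the \emph{polyhedral} functions, by which we mean maxima of finitely many affine functions with rational coefficients.

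Let $\eta,\delta>0$. A pair $(K,p)\in\W\times\R^d$ is a $(\C,\eta,\delta)$-\emph{model} if there are a function $g\in\C$ and a quadratic form $q$ with
$$q_p\le q\le(1+\eta)q_p$$
such that $F_K-q-g$ is constant on the open ball of radius $\delta$ about $y_K(p)$. For the two classes just named, and arbitrary $\delta$, we speak of $C^\infty$ \emph{models} and \emph{polyhedral models}.

\begin{Theorem}\label{TA}
Let $\eta>0$, and for each $\delta>0$ let $\C_\delta$ be a dense class. Let $\G\subset\W\times\R^d$ be an open set which, for every $\delta>0$, contains all $(\C_\delta,\eta,\delta)$-models. Then a typical $K\in\W$ satisfies $(K,p)\in\G$ for all $p\in\R^d$.
\end{Theorem}

To verify openness, we use that $y_K(p)$ and $\Phi_K(p,w)$ are jointly continuous in all their arguments. So are $\Psi_K(p,v)$ and, for $v\ne o$, $\Theta_K(p,v)$, on the open set of triples $(K,p,v)$ for which $y_K(p)$ and $y_K(p)+v$ are interior points of the domain of $F_K$. Whenever we define a set by an inequality involving $\Psi_K$ or $\Theta_K$, this interiority is part of the requirement. Strict inequalities then define open sets. Openness is preserved by existential quantifiers, and by universal quantifiers over compact sets.

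Polyhedral models have the following local structure.

\begin{Lemma}\label{L2}
Suppose that $F_K-q-g$ is constant near $y=y_K(p)$, where $q$ is a positive definite quadratic form and $g$ is polyhedral.

\noindent{\rm (a)} There is a continuous, positively homogeneous function $c\ge0$ such that $\Psi_K(p,v)=q(v)+c(v)$ for all small $v$.

\noindent{\rm (b)} For all small $w$, the vector $v=y_K(p+w)-y$ satisfies $c(v)=0$ and $\la v,w\ra=2q(v)$. In particular, if $R_K(p)$ exists, then $c$ vanishes on its image.
\end{Lemma}

\begin{proof}
We have $\xi:=p-\nabla q(y)\in\partial g(y)$, and (a) holds with $c(v)=g'(y;v)-\la\xi,v\ra$.

In (b), the vector $\xi':=\xi+w-\nabla q(v)$ lies in $\partial g(y+v)$, and $(v,\xi')\to(o,\xi)$ as $w\to o$. For small $v$ we have $\partial g(y+v)\subset\partial g(y)$. Further, $\partial g(y+v)$ is one of finitely many polytopes, and those not containing $\xi$ have positive distance from $\xi$. So for small $w$, both $\xi$ and $\xi'$ are subgradients at both $y$ and $y+v$. This gives $\la\xi,v\ra=g(y+v)-g(y)=\la\xi',v\ra$, which is the assertion.
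\end{proof}

\section{Proof of Theorem \ref{TA}}\label{sec5}

Let $D\subset\R^d$ be a closed cube. The set of all $K$ with $\{K\}\times D\subset\G$ is open, and it suffices to prove that it is dense.

We say that $K\in\W$ has \emph{level} $a$ if $af_B-f_K$ is convex. Since $K_\sigma$ has level $1-\sigma$, we need only approximate a body of some level $a_0$ with $\max\{1/2,1/(1+\eta)\}\le a_0<1$. Choose $\lambda>1$ with $a_0\lambda^{3\cdot2^d}\le1$, and then $r_0>0$ with
\begin{equation}\label{osc}
\lambda^{-1}H(c)\le H(p)\le\lambda H(c)\qquad\text{for }c\in D,\ \|p-c\|\le r_0.
\end{equation}
Subdivide $D$ by a grid into congruent closed cubes $D_\alpha$ with centres $c_\alpha$. Let $P_\alpha$ be the open cube with centre $c_\alpha$ and twice the edge length of $D_\alpha$. As all maps $y_K$ are $\Lambda$-Lipschitz, the grid can be taken so fine that
\begin{equation}\label{fine}
\|p'-A^{-1}(y_K(p')-y_K(p))-c_\alpha\|<r_0
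\end{equation}
for all $K\in\W$, all $p,p'\in P_\alpha$ and all symmetric $A\ge\frac12H(c_\alpha)$. According to the parities of their grid coordinates, the indices $\alpha$ fall into $2^d$ classes. Within a class, the cubes $P_\alpha$ are pairwise disjoint.

\begin{Lemma}\label{L3}
Let $I$ be one of the classes, and let $K\in\W$ have level $a$, where $a_0\le a\le\lambda^{-3}$. Arbitrarily close to $K$ there is a body $Q\in\W$ of level $a\lambda^3$ with $\{Q\}\times D_\alpha\subset\G$ for all $\alpha\in I$.
\end{Lemma}

\begin{proof}
Since $a\ge1/2$, the bodies $K_\sigma$ also have level $a$, so we can assume that $K$ is smooth. Write $f=f_K$ and $F=F_K$. We first fix $\alpha\in I$ and put
$$P=P_\alpha,\qquad V=y_K(P),\qquad A=a\lambda H(c_\alpha),\qquad q(v)=\tfrac12\la(\lambda A)^{-1}v,v\ra.$$
The set $V$ is open and bounded. By (\ref{osc}),
\begin{equation}\label{comp}
aH(p)\le A\le\lambda A\le a\lambda^3H(p)\le H(p)\qquad\text{for }\|p-c_\alpha\|\le r_0.
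\end{equation}
In particular, $q_p\le q\le(1+\eta)q_p$ for $p\in P$, and $\frac12\la A\cdot,\cdot\ra-f$ is convex on the ball in (\ref{comp}). Let $p,p'\in P$, $y=y_K(p)$, $y'=y_K(p')$ and $w=A^{-1}(y'-y)$. By (\ref{fine}), this ball contains $p'$ and $p'-w$, hence
$$f(p)+\la y,p'-w-p\ra\le f(p'-w)\le f(p')-\la y',w\ra+\tfrac12\la Aw,w\ra.$$
In terms of $F$, the outer inequality reads
$$F(y)\ge F(y')+\la p',y-y'\ra+\lambda q(y-y').$$
Thus on $V$ the function $F-\lambda q$ is a supremum of affine functions with bounded coefficients. Therefore $F=q+g_0$ on $V$, where $g_0:\R^d\to\R$ is such that $g_0-(\lambda-1)q$ is convex.

Choose $\delta>0$ and a $C^\infty$ function $\varphi:\R^d\to[0,1]$ with compact support $Z\subset V$ which equals $1$ on the $2\delta$-neighbourhood of $y_K(D_\alpha)$. For small $s>0$, the function $g_0-3s\varphi$ is convex. Choose $g\in\C_\delta$ with $|g-g_0|<s$ on $V$, and define
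$$F_\alpha:=q+\max\{g_0-3s\varphi,\ g-2s\}\quad\text{on }V,\qquad F_\alpha:=F\quad\text{elsewhere}.$$
Then $F_\alpha=F$ outside $Z$, and $F_\alpha=q+g-2s$ where $\varphi=1$. The function $F_\alpha$ is closed and locally convex, hence convex, and $F-3s\le F_\alpha\le F$. Its conjugate $f_\alpha$ satisfies $|f_\alpha-f|\le3s$.

Outside $Z$, the subdifferentials of $F_\alpha$ and $F$ agree. Consequently, $f_\alpha=f$ outside the compact set $y_K^{-1}(Z)\subset P$. Moreover,
\begin{equation}\label{PV}
\text{if } p\in\partial F_\alpha(y),\text{ then }\ p\in P\Leftrightarrow y\in V,
\end{equation}
because each of $p\notin P$ and $y\notin V$ implies $y=y_K(p)$.

On $V$, the function $F_\alpha-q$ is the restriction of a convex function on $\R^d$. So for $p,p'\in P$, $y\in\partial f_\alpha(p)$ and $y'\in\partial f_\alpha(p')$, (\ref{PV}) and the monotonicity of subgradients give
$$\la p-p',y-y'\ra\ge2q(y-y').$$
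The case $p=p'$ shows that $f_\alpha$ is differentiable on $P$. The Cauchy--Schwarz inequality yields $\la p-p',y-y'\ra\le\la\lambda A(p-p'),p-p'\ra$. Hence $\frac12\la\lambda A\cdot,\cdot\ra-f_\alpha$ is convex on $P$, and by (\ref{comp}) so is $a\lambda^3f_B-f_\alpha$.

Now carry this out for all $\alpha\in I$, with the same $s$, and put
$$\tilde f:=f+\sum_{\alpha\in I}(f_\alpha-f).$$
The summands have compact supports in the disjoint sets $P_\alpha$. Thus $\tilde f$ and $a\lambda^3f_B-\tilde f$ are locally convex, hence convex, and $f_B-\tilde f$ is convex as well. Define $h=h_K$ on $\R^d\times\{0\}$ and
$$h(tp,-t):=t\tilde f(p),\qquad h(-tp,t):=t(f_B-\tilde f)(p)\qquad(t>0).$$
This function is positively homogeneous and convex on each of the two open halfspaces. It agrees with $h_K$ near each nonzero point of $\R^d\times\{0\}$. So it is convex on every segment avoiding $o$, and by continuity on $\R^n$. Since $h(u)+h(-u)=h_B(u)$, it is the support function of a body $Q\in\W$. We have $f_Q=\tilde f$, so $Q$ has level $a\lambda^3$.

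From $f_Q=f_\alpha$ on $P_\alpha$ and (\ref{PV}) we obtain $F_Q=F_\alpha$ on $y_K(P_\alpha)$. As $s\to0$, we have $Q\to K$ and $y_Q\to y_K$ uniformly on $D$. Therefore, for small $s$ and all $p\in D_\alpha$, the ball of radius $\delta$ about $y_Q(p)$ lies in the set where $\varphi=1$. Then $(Q,p)$ is a $(\C_\delta,\eta,\delta)$-model and belongs to $\G$.
\end{proof}

We apply Lemma \ref{L3} to the $2^d$ classes in turn, which the choice of $\lambda$ permits. The conditions obtained in earlier steps are open, so they persist if the later changes are small enough. This proves Theorem \ref{TA}. \qed

\section{An approximation result for convex functions}\label{sec6}

A polyhedral function is flat along an edge and has a kink across it, which is the behaviour that Theorem \ref{T3}(b) excludes. For that theorem we need a different dense class.

\begin{Theorem}\label{TB}
Let $d\ge2$, $m\ge1$ and $\delta>0$. The convex functions $g:\R^d\to\R$ with the following property form a dense class. There are no $y\in\R^d$, $\xi\in\partial g(y)$ and $v\in\R^d$ such that the excess $\Delta$ of $g$ at $(y,\xi)$ satisfies
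\begin{equation}\label{bad}
v_1=1,\qquad \Delta(\tau v)\le m\tau^2\quad\text{and}\quad\Delta(\tau e_d)\ge\tau^2\quad\text{for }|\tau|\le\delta.
\end{equation}
\end{Theorem}

The idea is to split the first coordinate among $N$ auxiliary variables, each with a large quadratic cost. If they share a displacement equally, the total cost is small. They are, however, coupled to the last coordinate with different slopes, and this prevents sharing along a straight line. The use of lacunary parameters resembles Bohr's construction in the theory of differentiation of integrals.

\begin{proof}
\emph{Step 1: discretizing the last partial derivative.} It suffices to approximate a $C^\infty$ function $g_0$ whose Hessian has all eigenvalues in $[1/C,C]$, for some $C$. Such functions form a dense class, as one sees by mollifying polyhedral functions and adding small multiples of $\|y\|^2$.

Write $y=(y',z)\in\R^{d-1}\times\R$. Let $a(y',\lambda)$ be the minimum over $z$ of $g_0(y',z)-\lambda z$, attained at $z(y',\lambda)$. Then $a(\cdot,\lambda)$ is smooth and convex, $\partial_\lambda a=-z$, and $1/C\le\partial_\lambda z\le C$. For $\varepsilon>0$ put
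$$G_k(y',z):=k\varepsilon z+a(y',k\varepsilon),\qquad g_1:=\max_{k\in\mathbb Z}G_k.$$
Then $g_1$ is convex and $0\le g_0-g_1\le C\varepsilon^2$, so it suffices to approximate $g_1$. We have $G_{k+1}-G_k=\varepsilon(z-\gamma_k(y'))$, where $\gamma_k(y')$ is the mean of $z(y',\cdot)$ over $[k\varepsilon,(k+1)\varepsilon]$. Thus $\gamma_k-\gamma_{k-1}\ge\varepsilon/C$, and $g_1=G_k$ precisely where $\gamma_{k-1}\le z\le\gamma_k$. Put $\beta:=\min\{\delta,\varepsilon/C\}$.

Suppose that the excess $\Delta_0$ of $g_1$ at $(w,\zeta)$ satisfies $\Delta_0(\tau e_d)\ge\tau^2$ for $|\tau|\le\delta$. We claim that
\begin{equation}\label{kink}
\Delta_0\ge\beta|\ell|\quad\text{for a linear form $\ell$ with }\ell(e_d)=1.
\end{equation}
Indeed, $w$ must lie on the graph of some $\gamma_k$. Hence $\zeta$ lies on the segment between $\nabla G_k(w)$ and $\nabla G_{k+1}(w)$. Let $\ell$ be the differential of $z-\gamma_k(y')$ at $w$. As linear forms, $\nabla G_{k+1}(w)-\zeta=b_+\ell$ and $\nabla G_k(w)-\zeta=-b_-\ell$, with $b_\pm\ge0$. From $b_\pm\beta=\Delta_0(\pm\beta e_d)\ge\beta^2$ we get $b_\pm\ge\beta$. The convexity of $G_k$ and $G_{k+1}$ gives $\Delta_0\ge\max\{b_+\ell,-b_-\ell\}$, and (\ref{kink}) follows.

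\vspace{1mm}
\emph{Step 2: the construction.} Put $A=16m$. Choose $N\in\mathbb N$, then $0<\theta\le1/3$, and then $0<r\le\min\{1/2,\delta/4\}$ with
\begin{equation}\label{small}
4mr/\beta+8m\theta^{-2N}r<\theta^N/4.
\end{equation}
For $j=1,\dots,N$, let $\psi_j:\R\to\R$ be the piecewise linear interpolant of $s\mapsto As^2$ with nodes $r^j\mathbb Z$. At each node its slope increases by $2Ar^j$. For $c\in\R^N$ write $\vartheta(c)=\sum_j\theta^jc_j$, and define
$$g(y):=\min\Big\{g_1(y-\vartheta(c)e_d)+\sum_j\psi_j(c_j):\ \sum_jc_j=y_1\Big\}.$$
The minimum is attained since $\psi_j(s)\ge As^2$, and $g$ is convex. Taking $c_j=y_1/N$ gives
$$g(y)\le\max_{|s|\le\theta|y_1|}g_1(y-se_d)+Ay_1^2/N+Ar^2.$$
On the other hand, for $\zeta\in\partial g_1(y)$,
$$g(y)\ge g_1(y)+\min_c\sum_j(Ac_j^2-\zeta_d\theta^jc_j)\ge g_1(y)-\zeta_d^2\theta^2.$$
Hence $g\to g_1$ locally uniformly as $N\to\infty$ and $\theta,r\to0$. It remains to derive a contradiction from (\ref{bad}).

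\vspace{1mm}
\emph{Step 3: splitting the excess.} Assume (\ref{bad}). Let $c^0$ be a minimizer for $g(y)$, and put $w^0=y-\vartheta(c^0)e_d$. On the subspace $\sum c_j=w_1$, the convex function
$$(w,c)\mapsto g_1(w)+\sum_j\psi_j(c_j)-\la\xi,w+\vartheta(c)e_d\ra$$
is minimal at $(w^0,c^0)$. So there is a Lagrange multiplier $\mu$ with $\xi-\mu e_1\in\partial g_1(w^0)$ and $\mu+\theta^j\xi_d\in\partial\psi_j(c^0_j)$. Let $\Delta_0$ and $\Delta_j$ be the excesses of $g_1$ and $\psi_j$ for these points and subgradients. The linear terms add up to $\la\xi,x\ra$, and we obtain
$$\Delta(x)=\min\Big\{\Delta_0(x-\vartheta(c)e_d)+\sum_j\Delta_j(c_j):\ \sum_jc_j=x_1\Big\}.$$

We draw three conclusions. First, the choice $c=o$ shows that $\Delta_0(\tau e_d)\ge\tau^2$ for $|\tau|\le\delta$, so (\ref{kink}) holds. Second, take $x=(\theta^i-\theta^k)se_d$, $c_i=s$, $c_k=-s$, and all other $c_j$ zero. Since $|\theta^i-\theta^k|\ge\theta^N$ for distinct $i,k\in\{1,\dots,N\}$, we get
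\begin{equation}\label{pair}
\Delta_i(s)+\Delta_k(-s)\ge\theta^{2N}s^2\qquad(i\ne k,\ |s|\le\delta).
\end{equation}
Third, for $|\tau|\le\delta$, a minimizer $c=c(\tau)$ for $x=\tau v$ satisfies
\begin{equation}\label{move}
\sum_jc_j=\tau,\qquad \Delta_j(c_j)\le m\tau^2\ \text{ for all }j,\qquad|\vartheta(c)-\tau\ell(v)|\le m\tau^2/\beta.
\end{equation}

\vspace{1mm}
\emph{Step 4: determining $\ell(v)$.} There are numbers $\alpha_i^\pm\ge0$ such that $\Delta_i(\pm s)\ge\alpha_i^\pm s$ for $s\ge0$, with equality for small $s$. If all $\alpha_i^+$ were positive, (\ref{move}) would give $\tau\le\sum_i m\tau^2/\alpha_i^+$, which is false for small $\tau>0$. So some $\alpha^+_j$ vanishes, and likewise some $\alpha^-_k$. By (\ref{pair}), $\alpha_i^+=\alpha_k^-=0$ is impossible for $i\ne k$. Hence there is an index $j$ with $\alpha_j^+=\alpha_j^-=0$ and $\alpha_i^\pm>0$ for all $i\ne j$.

As $\tau\to0$, (\ref{move}) now gives $c_i=O(\tau^2)$ for $i\ne j$, and $c_j=\tau+O(\tau^2)$. Therefore
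$$\ell(v)=\theta^j.$$

\vspace{1mm}
\emph{Step 5: the contradiction at scale $r^j$.} For $i<j$, the function $\Delta_i$ is not differentiable at $0$, so $c_i^0$ is a node of $\psi_i$. Thus $\alpha_i^++\alpha_i^-=2Ar^i$, and $\Delta_i$ is linear on $[-r^i,0]$ and on $[0,r^i]$. Together with (\ref{pair}) for $s=r^{j-1}$, this yields
$$\alpha_i^++\alpha_k^-\ge\theta^{2N}r^{j-1}\qquad\text{for all }i,k<j,$$
including $i=k$. Hence, for one of the two signs, all the numbers $\alpha_i^\pm$ with $i<j$ are at least $\frac12\theta^{2N}r^{j-1}$. (For $j=1$ this is vacuous.) We treat the sign $+$; for the other sign, replace $\tau$ and $c$ by $-\tau$ and $-c$.

Apply (\ref{move}) with $\tau=4r^j\le\delta$. For $i<j$ we obtain
$$c_i\le m\tau^2/\alpha_i^+\le8m\theta^{-2N}r\tau.$$
For every $i$, the slope of $\Delta_i$ at $s$ has absolute value at least $2A(|s|-r^i)$. Hence $\Delta_i(s)\ge A(|s|-r^i)^2$ for $|s|\ge r^i$. For $i\ge j$ it follows that
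$$|c_i|\le r^i+\tau\sqrt{m/A}\le\tau/2.$$
Since $\sum_{i<j}\theta^i\le1$ and $\sum_{i\ge j}\theta^i\le\frac32\theta^j$, we arrive at
$$\theta^j\tau-m\tau^2/\beta\le\vartheta(c)\le8m\theta^{-2N}r\tau+\tfrac34\theta^j\tau.$$
As $\tau\le4r$ and $\theta^j\ge\theta^N$, this contradicts (\ref{small}).
\end{proof}

\section{Proofs of the main results}\label{sec7}

We give the proofs for general $B$, which establishes Theorem \ref{T4} at the same time. Each family of sets below is indexed by the integers $m\ge2$. Its members are open by the remarks following Theorem \ref{TA}. Countably many applications of that theorem yield properties which a typical body has simultaneously.

\begin{proof}[Proof of Theorem \ref{T1}]
Let $\G_m^1$ be the set of pairs $(K,p)$ for which there are $r\in(0,1/m)$ and a quadratic form $\kappa$ with
$$|r^{-2}\Phi_K(p,rw)-\kappa(w)|<1/m\qquad\text{for }\|w\|\le1.$$
It contains all $C^\infty$ models, since for these $f_K$ is $C^\infty$ near $p$. Let $\G_m^2$ be the set of pairs for which there is $r\in(0,1/m)$ with
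$$|\la v,w\ra-2q_p(v)|<r^2/m\qquad\text{for }\|w\|\le r,\quad v=y_K(p+w)-y_K(p).$$
It contains the polyhedral models with $\eta=1/(2m\Lambda)$. Indeed, for small $r$, Lemma \ref{L2}(b) gives
$$0\le\la v,w\ra-2q_p(v)=2q(v)-2q_p(v)\le\eta\la v,w\ra\le\eta\Lambda r^2.$$
So a typical $K$ satisfies $(K,p)\in\G_m^1\cap\G_m^2$ for all $p$ and $m$.

Suppose that the tangential radii at $u(p)$ exist in all directions. By Lemma \ref{L1}(a), the functions $r^{-2}\Phi_K(p,r\,\cdot)$ converge, and the convergence is locally uniform. Since $(K,p)\in\G_m^1$ for all $m$, their limit is a limit of quadratic forms, hence a quadratic form. So $u(p)$ is ordinary and $R=R_K(p)$ exists. Letting $m\to\infty$ in the definition of $\G_m^2$, we obtain
$$\la Rw,w\ra=\la H(p)^{-1}Rw,Rw\ra\qquad\text{for all }w.$$
Thus $R=RH(p)^{-1}R$. The matrix $H(p)^{-1}R$ is therefore idempotent, and its eigenvalues are $0$ or $1$.
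\end{proof}

\begin{proof}[Proof of Theorem \ref{T2}]
Let $K$ be smooth and as in Theorem \ref{T1}, so that the sets $E_k$ cover almost all of $\Sn$. For $s>0$ and $M=sK+(-K)$, the map $x_M=sx_K+x_B-x_K$ is Lipschitz and injective on $\Sn$. On $E_k$, its Jacobian is $s^k$ times that of $x_B$. The area formula gives
$$S_{n-1}(M,\omega)=\Hc^{n-1}(x_M(\omega))=\sum_{k=0}^d s^kS_{n-1}(B,E_k\cap\omega).$$
Comparison with (\ref{mixed}) proves the equality in (\ref{meas}).

For fixed nonempty open $\omega$, the bodies $K\in\W$ with $S(K[k],-K[d-k],\omega)>0$ form an open set, by weak continuity. This set is dense, since Minkowski linearity gives
$$S(K_\sigma[k],-K_\sigma[d-k],\omega)\ge\sigma^dS_{n-1}(B,\omega)>0.$$
Letting $\omega$ run through a countable base, we obtain the inequality in (\ref{meas}).

For the dimension we may consider $y_K$ instead of $x_K$, because $F_K$ is locally Lipschitz in the interior of its domain. We begin with the lower bound, for $k\ge1$. By (\ref{meas}), in a suitable chart the set of $p$ with $u(p)\in E_k\cap\omega$ has positive measure. There $R_K(p)$ is positive semidefinite of rank $k$. So one fixed principal $k\times k$ minor of $R_K$ is positive on a subset $X$ of positive measure. Let $\pi$ be the projection to the corresponding coordinate subspace. By Fubini's theorem, some translate of this subspace meets $X$ in a set $X'$ with $\Hc^k(X')>0$. The area formula for $\pi\circ y_K$ on that translate gives $\Hc^k(y_K(X'))>0$.

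For the upper bound, consider the union of the countably many affine subspaces of $\R^d$ of dimension at most $k$ that are given by rational equations. For each $m$, cover it by open balls with radii $r_i$ satisfying $\sum r_i^{k+1/m}<1/m$. Let $O_m$ be the intersection of the first $m$ open sets so obtained. These sets decrease, and $Y=\bigcap_mO_m$ has Hausdorff dimension at most $k$.

Let $\G_m^3$ be the set of pairs $(K,p)$ such that either $y_K(p)\in O_m$, or there are $r\in(0,1/m)$ and a $(k+1)$-dimensional linear subspace $M\subset\R^d$ with
\begin{equation}\label{rank}
\Phi_K(p,w)>\tfrac14\la H(p)w,w\ra\qquad\text{for }w\in M,\ \|w\|=r.
\end{equation}
Consider a polyhedral model with $\eta=1/2$, and put $y=y_K(p)$. Let $T$ be the rational affine subspace on which all affine pieces of $g$ active at $y$ agree. If $\dim T\le k$, then $y\in O_m$. Otherwise, let $J$ be the Hessian of $q$. For small $v\in T-y$ we have $\partial g(y+v)=\partial g(y)$, and hence $y_K(p+Jv)=y+v$. It follows that
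$$\Phi_K(p,w)=\tfrac12\la J^{-1}w,w\ra\ge\tfrac13\la H(p)w,w\ra$$
for small $w\in J(T-y)$. In both cases the model lies in $\G_m^3$.

Thus a typical $K$ satisfies $(K,p)\in\G_m^3$ for all $p$ and $m$. Let $u(p)\in E_k$. Every $(k+1)$-dimensional subspace meets the kernel of $R_K(p)$ nontrivially, and on this kernel $\Phi_K(p,w)=o(\|w\|^2)$. So (\ref{rank}) is impossible for large $m$, and $y_K(p)\in Y$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T3}]
Smoothness was shown in Section \ref{sec2}.

(a) Let $\G_m^4$ be the set of pairs $(K,p)$ such that for each unit vector $v$ there is $\tau\in(0,1/m)$ with $\Theta_K(p,\tau v)\notin[1/m,1-1/m]$. For a polyhedral model with $\eta=1/m$, Lemma \ref{L2}(a) shows that, as $\tau\downarrow0$, the value $\Theta_K(p,\tau v)$ either tends to $0$ or is eventually at least $m/(m+1)$. So these models lie in $\G_m^4$. Theorem \ref{TA} and Lemma \ref{L1}(b) give (a).

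\vspace{1mm}
(b) Let $\G_m^5$ be the set of pairs such that for each unit vector $v$ there is $\tau\in(0,1/m)$ with $|\Theta_K(p,\tau v)-\Theta_K(p,-\tau v)|<1/m$. It contains all $C^\infty$ models. Hence, for typical $K$, the sectional radii in two opposite directions agree whenever both exist.

For $d\ge2$, let $\G_m^6$ be the set of pairs satisfying at least one of the following conditions.
\begin{itemize}
\item There is $\tau$ with $0<|\tau|<1/m$ and $\Psi_K(p,\tau e_d)<2q_p(\tau e_d)+\tau^2$.
\item For each $v$ with $v_1=1$ and $\|v\|\le m$, there is $\tau$ with $0<|\tau|<1/m$ and $\Psi_K(p,\tau v)>m\tau^2$.
\end{itemize}
Let $\C_\delta$ be the class given by Theorem \ref{TB} for $m$ and $\min\{\delta,1\}/(2m)$. For a $(\C_\delta,1,\delta)$-model we have $\Psi_K(p,x)=q(x)+\Delta(x)$ for $\|x\|<\delta$, where $0\le q\le2q_p$ and $\Delta$ is an excess of $g$. If both conditions failed, $\Delta$ would satisfy (\ref{bad}). So these models lie in $\G_m^6$, and a typical $K$ satisfies $(K,p)\in\G_m^6$ for all $p$ and $m$. The same holds after each permutation of the coordinates of $\R^d$.

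Now suppose that the sectional radii at $x_K(u(p))$ exist in all directions. By (a), each is $0$ or $1$. The set
$$M:=\{v\in\R^d:\Psi_K(p,\tau v)=O(\tau^2)\text{ as }\tau\downarrow0\}$$
consists of $o$ and the directions with radius $1$. It is a convex cone, by the convexity of $\Psi_K(p,\cdot)$, and it is symmetric. Hence it is a linear subspace.

Assume that $\{o\}\ne M\ne\R^d$. Then $d\ge2$, and after permuting coordinates we have $e_d\notin M$ and $v_1=1$ for some $v\in M$. As $\tau\to0$ from either side, $\Psi_K(p,\tau e_d)/\tau^2\to\infty$ and $\Psi_K(p,\tau v)=O(\tau^2)$. So $(K,p)\notin\G_m^6$ for large $m$, a contradiction.

\vspace{1mm}
(c) For $K\in\W$, let $T_m(K)$ be the set of points $p$ such that $R_K(p)$ exists and, for some $\tau\in(0,1/m)$,
\begin{equation}\label{Tm}
\Theta_K(p,\tau v)>1-1/m
\end{equation}
for all unit vectors $v$ of the form $R_K(p)w$ with $\|w\|\le m$. These sets decrease with $m$. They are Borel sets, since the condition is open in $(p,R_K(p))$.

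Let $(Q,p_0)$ be a polyhedral model with $\eta=1/(2m)$. Choose an open ball $U$ about $p_0$, of radius less than $1/m$, such that for $p\in U$ the function $F_Q-q-g$ is constant near $y_Q(p)$ and $q\le(1+1/m)q_p$. By Lemma \ref{L2}, for almost every $p\in U$ there is $\tau\in(0,1/m)$ such that (\ref{Tm}) holds for $Q$ and all unit vectors $v$ in the image of $R_Q(p)$.

Let $K_j\to Q$ in $\W$. The maps $y_{K_j}$ are $\Lambda$-Lipschitz and converge uniformly on $U$, so $R_{K_j}\to R_Q$ weakly$^*$ in $L^\infty(U)$. If $\Pi(p)$ denotes the orthogonal projection to the kernel of $R_Q(p)$, it follows that
$$\int_U\operatorname{tr}(\Pi R_{K_j})\,dp\to0.$$
The matrices $R_{K_j}$ are positive semidefinite of norm at most $\Lambda$, whence $\|\Pi R_{K_j}\|^2\le\Lambda\operatorname{tr}(\Pi R_{K_j})$. Along a subsequence, therefore, $\Pi R_{K_j}\to0$ almost everywhere in $U$. At such a point $p$, unit vectors $R_{K_j}(p)w$ with $\|w\|\le m$ can accumulate only in the image of $R_Q(p)$. By the continuity of $\Theta$, almost every $p\in U$ lies in $T_m(K_j)$ for all large $j$ in the subsequence. As the sequence was arbitrary,
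\begin{equation}\label{half}
\Hc^d(U\cap T_m(K))>\tfrac12\Hc^d(U)
\end{equation}
for all $K$ in a neighbourhood of $Q$.

Let $\G_m^7$ be the interior of the set of pairs $(K,p)$ such that $p$ lies in a ball $U$ of radius less than $1/m$ satisfying (\ref{half}). We have shown that $\G_m^7$ contains the polyhedral models with $\eta=1/(2m)$. Apply Theorem \ref{TA} and recall that the sets $T_m(K)$ decrease. For typical $K$ and fixed $m$, every point then lies in arbitrarily small balls satisfying (\ref{half}). By Lebesgue's density theorem, $T_m(K)$ has full measure. At the points of $\bigcap_mT_m(K)$, Lemma \ref{L1}(b) gives the first assertion of (c).

Finally, let $u\in E_k$ be a vector at which this assertion holds. If $k\in\{0,n-1\}$, all sectional radii exist, by Lemma \ref{L1}(c). If $k>0$ and all sectional radii exist, then one of them is $1$. By (b) they are all $1$, and Lemma \ref{L1}(c) gives $k=n-1$.
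\end{proof}

\section{Appendix}

Here we prove Theorem \ref{T5}. A typical convex body is smooth, and by \cite{Zam80} each of its existing sectional curvatures is $0$ or $\infty$. The proof of Lemma \ref{L1}(b) shows that these cases correspond to $\Delta(\tau v)/\tau^2\to0$ and $\Delta(\tau v)/\tau^2\to\infty$, where $\Delta$ is the excess of $F_K$ at the point in question.

Fix a closed ball $D\subset\R^d$ with rational centre and radius, and let $m\in\mathbb N$ and $\delta=m^{-2}$. Let $D'$ be the closed $1/m$-neighbourhood of $D$. Let $\mathcal O$ be the open set of $n$-dimensional convex bodies whose projection to $\R^d$ contains $D'$ in its interior. We consider excesses $\Delta$ of $F_K$ at points of $D$, and vectors $v$ with $\|v\|\le m$. Let $\mathcal B_1$ be the set of $K\in\mathcal O$ for which some such $\Delta$ and $v$ satisfy
$$\Delta(\tau v)\le\tau^2\quad\text{and}\quad\Delta(-\tau v)\ge2\tau^2\qquad\text{for }0\le\tau\le\delta.$$
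For $d\ge2$, let $\mathcal B_2$ be the set for which some such $\Delta$ and $v$ satisfy (\ref{bad}). By compactness, both sets are closed in $\mathcal O$.

Let $K\in\mathcal O$ and let $\C$ be a dense class. Let $g_0$ be the supremum of the affine functions supporting $F_K$ at points of $D'$. Choose $g\in\C$ with $|g-g_0|<s$ on the projection of $K$, and let $Q$ be the intersection of $K$ with the epigraph of $g+s$. Then $Q\to K$ as $s\to0$, and $F_Q=g+s$ on $D'$ for small $s$. Taking for $\C$ the $C^\infty$ functions shows that $\mathcal B_1$ is nowhere dense. Taking the class of Theorem \ref{TB} shows the same for $\mathcal B_2$.

A typical body therefore avoids these sets for all $D$ and $m$, in each of the finitely many charts and for each order of the coordinates. Consider a point at which all sectional curvatures exist. The directions of curvature zero, together with $o$, form a convex cone. This cone is a linear subspace, because the sets $\mathcal B_1$ are avoided. As in the proof of Theorem \ref{T3}(b), it is $\{o\}$ or $\R^d$, because the sets $\mathcal B_2$ are avoided. \qed

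\end{document}
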